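\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\m}{\bar{1}}
\newcommand{\up}[3]{\mbox{$[#1]_{#2}\ #3$}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\title[Invariant theory for $E_6$]{The first fundamental theorem of
invariant theory for the exceptional group $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine generators for the invariants of any number of vectors and
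covectors in the $27$-dimensional representation of $E_6$. They are the
values of $35$ explicit multilinear forms, each of degree at most $27$, on
iterated Freudenthal products of the variables. None of the $35$ forms can
be left out, and $32$ of them cannot be expressed by traces. We also bound
the length of the products that are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{1.1}
Let $G$ be the simply connected complex group of type $E_6$. Write
$L(\lambda)$ for its irreducible representation of highest weight
$\lambda$, and let $V=L(\omega_1)$, of dimension $27$. A first fundamental
theorem (FFT) for $G$ should name generators, uniformly in $m$ and $n$, for
the algebra $R_{m,n}$ of invariant polynomial functions of $m$ vectors
$x_i\in V$ and $n$ covectors $\xi_j\in V^*$. Such theorems are due to Weyl
\cite{Weyl} for the classical groups and to Schwarz \cite{Sch88} for $G_2$.
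For matrices under conjugation, Procesi \cite{Pro} and Razmyslov \cite{Raz}
proved that it suffices to evaluate one form, the trace, on all products of
the variables. Our answer for $E_6$ is of this last kind.

The products in question are the \emph{Freudenthal products}
\[
 \times: V\times V\to V^*,\qquad \times:V^*\times V^*\to V .
\]
They are the non zero equivariant symmetric bilinear maps, and are unique up
to scalars. A \emph{monomial} is an expression obtained from the variables
by iterating them, such as $x_1$ or $\xi_1\times(x_1\times x_2)$. A monomial
has values either in $V$ or in $V^*$.

\subsection{}\label{1.2}
The role of the trace is taken by a finite list of forms. Each entry of the
following table consists of an integer $p$, a partition
$l=(l_1,\dots,l_r)$ of an integer $q$, and a weight $\lambda$, in the
numbering of Bourbaki.
\begin{equation}\label{table}
\begin{array}{rrll|rrll}
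p&q&l&\lambda&p&q&l&\lambda\\ \hline
1&1&(1)&\omega_1&17&5&(1,1,1,1,1)&5\omega_1\\
5&5&(5)&2\omega_5&18&6&(3,3)&2\omega_4\\
9&9&(9)&\omega_2+\omega_3+2\omega_6&18&6&(4,1,1)&2\omega_1+\omega_2+\omega_5\\
9&6&(3,3)&2\omega_4&18&9&(9)&2\omega_4\\
11&8&(7,1)&\omega_1+\omega_4+2\omega_6&20&5&(3,1,1)&2\omega_1+\omega_4\\
12&6&(2,2,2)&3\omega_3&21&6&(6)&3\omega_2\\
13&7&(5,1,1)&2\omega_1+2\omega_5&22&4&(2,2)&2\omega_3\\
15&6&(3,1,1,1)&3\omega_1+\omega_4&24&3&(3)&\omega_4\\
15&12&(12)&\omega_1+\omega_3+\omega_5+\omega_6&27&0&\emptyset&0\\
16&7&(5,2)&\omega_3+2\omega_5&&&&
\end{array}
\end{equation}
In each case $L(\lambda)$ occurs exactly once in $\ext^pV$, and exactly once
in $\ext^{l_1}V\otimes\dots\otimes\ext^{l_r}V$ (see \ref{once}). The
composite
\begin{equation}\label{basic}
 V^{\otimes p}\twoheadrightarrow \ext^pV\twoheadrightarrow L(\lambda)
 \hookrightarrow \ext^{l_1}V\otimes\dots\otimes\ext^{l_r}V
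 \hookrightarrow V^{\otimes q}
\end{equation}
is therefore defined up to a scalar. It is an invariant multilinear form in
$p$ vectors and $q$ covectors. The first entry gives the pairing
$\langle\xi,x\rangle$, and the last the determinant. For the sixteen entries
with $p>q$, reversing the arrows gives a second form, in $q$ vectors and $p$
covectors. We call these $3+16+16=35$ forms \emph{basic}.

We prove that \emph{the values of the basic forms on monomials generate
$R_{m,n}$ for all $m$ and $n$, and that this fails if any one of them is
omitted} (Theorem \ref{fft}).

\subsection{}
For $m+n\le 3$, the algebra $R_{m,n}$ is a polynomial ring, and appears in
the classification of Schwarz \cite{Sch78}. For any number of vectors,
Iltyakov \cite{Il96} studied the field of rational invariants, and Elduque
and Iltyakov \cite{EI} showed that the polynomial invariants are integral
over an algebra of trace polynomials. In the related setting of automorphism
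groups of simple algebras, Iltyakov \cite{Il98} obtains all invariants by
repeated application of Laplace operators. Blind \cite{Bl} discusses the
problem from the point of view of Jordan algebras. Pouliot \cite{Pou} listed
generators of $R_{m,0}$ up to degree $18$, and left open whether others
exist. To our knowledge, no theorem like \ref{fft} was available for $E_6$.
It shows in particular that traces of multiplication operators do not
suffice (see \ref{traces}).

\subsection{}
In \S3 we discard the invariants obtained by substituting a product of two
variables in an invariant of lower degree. What remains are the morphisms
between spaces of \emph{isotropic} tensors, on which all Freudenthal
products vanish. These are analogues of Weyl's traceless tensors. For a few
vectors, the corresponding reduced varieties were studied by Sam and Weyman
\cite{SW}.

In \S4 we use Schur--Weyl duality to recognize the isotropic tensors as
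those on which the Casimir operator is as large as their symmetry allows.
They can then be decomposed by an argument which goes back to Kostant's work
on exterior algebras \cite{Ko61,Ko65}. This turns the FFT into a finite
question about the $27$ weights of $V$, which is answered by hand in \S5. In
\S6 we extract a finite set of generators.

\section{Tools from representation theory}

\subsection{}\label{notation}
The inner product on weights is normalized by $(\alpha,\alpha)=2$ for roots
$\alpha$. Let $\Pi$ be the set of the $27$ weights of $V$. For $\mu,\nu$ in
$\Pi$, the number $(\mu,\nu)$ is $4/3$ if $\mu=\nu$, and is $1/3$ or $-2/3$
otherwise. When it is $-2/3$, we call $\mu$ and $\nu$ \emph{opposite}. One
has
\[
 \mathrm{Sym}^2V=L(2\omega_1)\oplus V^*,\qquad \ext^2V=L(\omega_3).
\]

Put $T^p=V^{\otimes p}$. We fix a Hermitian form on $V$ which is invariant
by the compact form of $G$, and an orthonormal basis of weight vectors
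$e_\nu$ ($\nu\in\Pi$). Orthogonality in $T^p$ refers to this form. Let $P$
be the orthogonal projection of $T^2$ on its summand $V^*$. Its kernel is
that of the Freudenthal product. We write $P_{ij}$ for $P$ acting on the
factors $i$ and $j$ of $T^p$, and $s_{ij}$ for the exchange of these
factors.

\subsection{}\label{casimir}
The Casimir operator $C$ acts on $L(\lambda)$ by
$c(\lambda)=(\lambda,\lambda+2\rho)$. With suitably normalized root vectors
$X_\alpha$, a vector $v\in T^p$ of weight $\lambda$ satisfies
\begin{equation}\label{cas1}
 (Cv\mid v)=c(\lambda)\|v\|^2+2\sum_{\alpha>0}\|X_\alpha v\|^2 .
\end{equation}
In $L(\lambda')\otimes L(\lambda'')$, the eigenspace of $C$ for the value
$c(\lambda'+\lambda'')$ is the Cartan component $L(\lambda'+\lambda'')$.

The values of $C$ on $V$, $V^*$, $L(2\omega_1)$ and $L(\omega_3)$ are
$52/3$, $52/3$, $112/3$ and $100/3$. On $T^2$, the operator
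$\Omega=\frac12(C-C\otimes1-1\otimes C)$ is therefore
$\frac13+s_{12}-10P$. As $C=\frac{52}3p+2\sum_{i<j}\Omega_{ij}$ on $T^p$, we
get
\begin{equation}\label{cas2}
 C=\frac{52p+p(p-1)}{3}+2\sum_{i<j}s_{ij}-20\sum_{i<j}P_{ij}.
\end{equation}

\subsection{}\label{sw}
A Young diagram with $p$ boxes will always be described by the list
$k=(k_1\ge\dots\ge k_r)$ of its \emph{column} lengths. Let $S_k$ be the
corresponding irreducible representation of the symmetric group $\frS_p$.
Thus $S_{(p)}$ is the sign. The element $\sum_{i<j} s_{ij}$ acts on $S_k$ by
the sum of the contents,
\[
 \kappa(k)=\sum_j\Big((j-1)k_j-\binom{k_j}{2}\Big).
\]
Let $b_k$ be the idempotent which antisymmetrizes each column, so that
\[
 E_k:=b_kT^p=\ext^{k_1}V\otimes\dots\otimes\ext^{k_r}V .
\]
By Young's rule, $b_kS_k$ is a line. If $l\ne k$ and $b_kS_l\neq0$, then the
list $l$ dominates the list $k$, and so $\kappa(l)<\kappa(k)$.

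Put $c_k=\frac13(52p+p(p-1))+2\kappa(k)$. For one column,
$c_{(p)}=\frac23p(27-p)$. In general,
\begin{equation}\label{ck}
 c_k=\sum_j c_{(k_j)}+2\sum_{i<j}\Big(\frac{k_ik_j}{3}+k_j\Big).
\end{equation}

\subsection{}\label{lefschetz}
Let $h$ be the pairing of $V$ with $V^*$. It is a symplectic form on
$V\oplus V^*$. By the Lefschetz theorem for exterior algebras,
multiplication by $h$,
\[
 \ext^{p-1}V^*\otimes\ext^{p-1}V\longrightarrow\ext^pV^*\otimes\ext^pV,
\]
is injective for $p\le14$ and surjective for $p\ge14$. The same then holds
for the subspaces of $G$-invariants.

\section{Reduction of the FFT to isotropic tensors}

\subsection{}\label{reducible}
The invariant multilinear forms in $p$ vectors and $q$ covectors are the
elements of
\[
 F(p,q)=\Hom_G(T^p,T^q).
\]
We say that they have \emph{type} $(p,q)$ and \emph{degree} $p+q$, and we
only consider positive degrees. The group $\frS_p\times\frS_q$ acts on
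$F(p,q)$ by permuting the variables. Call a form \emph{reducible} if it is a
linear combination of forms of the following two kinds:
\begin{enumerate}
\item[(a)] $g(x_i\times x_j,\dots)$ or $g(\xi_i\times\xi_j,\dots)$, where
$g$ is an invariant form of degree $p+q-1$ and the dots stand for the other
variables;
\item[(b)] a product of two invariant forms in complementary non empty sets
of variables.
\end{enumerate}
Let $Q(p,q)$ be the quotient of $F(p,q)$ by the submodule of reducible
forms.

\begin{thm}\label{fft}
For all $m$ and $n$, the algebra $R_{m,n}$ is generated by the functions
\[
 f(u_1,\dots,u_p;\eta_1,\dots,\eta_q),
\]
where $f$ is one of the $35$ basic forms, $(p,q)$ is its type, the $u_i$ are
monomials with values in $V$, and the $\eta_j$ are monomials with values in
$V^*$. No proper subset of the set of basic forms has this property.
\end{thm}

We will prove the following more precise statement.

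\begin{thm}\label{main}
The class of a basic form of type $(p,q)$ generates a non zero irreducible
$\frS_p\times\frS_q$-submodule of $Q(p,q)$. The sum of all the $Q(p,q)$ is
the direct sum of these $35$ modules.
\end{thm}

\begin{proof}[Proof that \ref{main} implies \ref{fft}]
By \ref{main}, an invariant multilinear form is a linear combination of
basic forms with permuted variables and of forms (a) and (b). A monomial in
$x_i\times x_j$, or $\xi_i\times\xi_j$, and the other variables is again a
monomial. By induction on the degree, every invariant multilinear form is
therefore a polynomial in the proposed generators. A multihomogeneous
invariant is recovered from its complete polarization by setting variables
equal, so the same holds for all of $R_{m,n}$.

Suppose that a basic form $f$, viewed as an element of $R_{p,q}$, is a
polynomial in values of the other basic forms on monomials. These values are
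multihomogeneous, so we may keep only the multilinear terms. A term with two
or more factors is of kind (b). A term involving a monomial of degree at
least $2$ is of kind (a). Modulo reducible forms, $f$ is thus a combination
of other basic forms with permuted variables, contrary to \ref{main}.
\end{proof}

\begin{rem}\label{traces}
Write $M_w$ for the operator $w\times(\ )$. A trace
$\mathrm{tr}(M_{\eta_1}M_{u_1}\cdots M_{\eta_d}M_{u_d})$ is the value on
monomials of a form of type $(d,d)$. By the last argument, the algebra
generated by these traces and by the pairings $\langle\eta,u\rangle$
contains none of the $32$ basic forms with $p\neq q$.
\end{rem}

\subsection{}\label{isotropic}
A tensor in $T^p$ is \emph{isotropic} if it is killed by all the $P_{ij}$.
Let $N^p$ be the space of isotropic tensors, and $\pi$ the orthogonal
projection on it. This projection commutes with $G$ and with $\frS_p$. Put
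\[
 H(p,q)=\Hom_G(N^p,N^q)=\pi F(p,q)\pi\subset F(p,q).
\]
Let $H'(p,q)$ be the $\frS_p\times\frS_q$-submodule generated by the
$\pi(\varphi'\otimes\varphi'')\pi$, for $\varphi'$ and $\varphi''$ of
positive degree in the spaces $H$.

\begin{lemma}\label{reduction}
The forms of kind {\rm(a)} span the kernel of
$\varphi\mapsto\pi\varphi\pi$. The reducible forms in $H(p,q)$ are the
elements of $H'(p,q)$, and $Q(p,q)=H(p,q)/H'(p,q)$.
\end{lemma}

\begin{proof}
The forms of kind (a) are the morphisms $\varphi P_{ij}$ and
$P_{ij}\varphi$. They lie in the kernel, since $P_{ij}\pi=\pi P_{ij}=0$. The
operator $\sum P_{ij}$ is positive semidefinite with kernel $N^p$, so
$1-\pi$ is a polynomial in it without constant term. Hence
$\varphi-\pi\varphi\pi$ is always a sum of forms of kind (a). This proves
the first assertion. The others follow, because
$N^{p'+p''}\subset N^{p'}\otimes N^{p''}$ gives
\[
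 \pi(\varphi'\otimes\varphi'')\pi
 =\pi(\pi\varphi'\pi\otimes\pi\varphi''\pi)\pi .\qedhere
\]
\end{proof}

\section{Decomposition of the isotropic tensors}

\subsection{}\label{admissible}
For a subset $I$ of $\Pi$, let $e_I$ be the exterior product, in some order,
of the $e_\nu$ with $\nu\in I$. Its weight is
$\lambda_I=\sum_{\nu\in I}\nu$. Call $I$ an \emph{upper set} if it contains
$\nu+\alpha$ whenever $\nu\in I$, $\alpha$ is a positive root and
$\nu+\alpha\in\Pi$. The vector $X_\alpha e_I$ has one non zero term for each
$\nu\in I$ with $\nu+\alpha\in\Pi\setminus I$, and these terms are
independent. So $e_I$ is a highest weight vector if and only if $I$ is an
upper set.

A sequence $\bI=(I_1,\dots,I_r)$ of non empty upper sets, with $r\ge0$, is
\emph{admissible} if for all $i<j$
\[
 I_j\subset I_i,\quad\text{and no element of $I_j$ is opposite to an element
 of $I_i$.}
\]
Repetitions are allowed, and a subsequence of an admissible sequence is
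admissible. The \emph{shape} of $\bI$ is $(|I_1|,\dots,|I_r|)$, its
\emph{size} is $|\bI|=\sum|I_j|$, and its \emph{weight} is
$\lambda_\bI=\sum\lambda_{I_j}$. Put
$e_\bI=e_{I_1}\otimes\dots\otimes e_{I_r}$.

\begin{prop}\label{decomposition}
Let $\bI$ be admissible, of size $p$ and shape $k$. Then $e_\bI$ is
isotropic, and generates a $G\times\frS_p$-module $N_\bI$ isomorphic to
$L(\lambda_\bI)\otimes S_k$. The space $N^p$ is the orthogonal direct sum of
these $N_\bI$.
\end{prop}

\begin{proof}
Let $N_k$ be the $S_k$-isotypic part of $N^p$. On the $S_k$-isotypic part of
$T^p$, formula \eqref{cas2} reads $C=c_k-20\sum P_{ij}$. There $C\le c_k$,
and the eigenspace for $c_k$ is $N_k$. The other isotypic parts which
contribute to $E_k$ have $c_l<c_k$, by \ref{sw}. Hence
\begin{equation}\label{top}
 C\le c_k\text{ on }E_k,\text{ and the eigenspace for $c_k$ in $E_k$ is }
 b_kN_k .
\end{equation}
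As $b_kS_k$ is a line, $N_k\simeq b_kN_k\otimes S_k$. It remains to show
that the $e_\bI$, for $\bI$ admissible of shape $k$, form an orthogonal
basis of the highest weight vectors in this eigenspace.

The tensors $e=e_{I_1}\otimes\dots\otimes e_{I_r}$, for arbitrary subsets
with $|I_j|=k_j$, form an orthogonal basis of $E_k$. Let $\lambda$ be a
weight with $c(\lambda)=c_k$. By \eqref{cas1} and \eqref{top}, \emph{every}
vector of weight $\lambda$ in $E_k$ is a highest weight vector. The highest
weight vectors in the eigenspace are therefore spanned by those basis
vectors $e$ whose weight $\lambda$ satisfies $c(\lambda)=c_k$, and for these
all the $I_j$ are upper sets.

Now let the $I_j$ be any upper sets with $|I_j|=k_j$. Alternating tensors
are isotropic, so $c(\lambda_{I_j})=c_{(k_j)}$, and
\[
 c\Big(\sum_j\lambda_{I_j}\Big)
 =\sum_jc_{(k_j)}+2\sum_{i<j}(\lambda_{I_i},\lambda_{I_j}).
\]
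If $o_{ij}$ is the number of opposite pairs in $I_i\times I_j$, then by
\ref{notation}
\[
 (\lambda_{I_i},\lambda_{I_j})=\frac{k_ik_j}{3}+|I_i\cap I_j|-o_{ij}.
\]
Comparing with \eqref{ck}, we see that the value $c_k$ is attained exactly
when $|I_i\cap I_j|=k_j$ and $o_{ij}=0$ for all $i<j$. This is
admissibility.
\end{proof}

\subsection{}\label{pairs}
It follows that
\begin{equation}\label{sumH}
 H(p,q)=\bigoplus H_{\bI\bJ},\qquad H_{\bI\bJ}=\Hom_G(N_\bI,N_\bJ),
\end{equation}
the sum being over the pairs of admissible sequences of sizes $p$ and $q$
\emph{which have the same weight}. If their shapes are $k$ and $l$, then
$H_{\bI\bJ}$ is the irreducible representation $S_k\otimes S_l$ of
$\frS_p\times\frS_q$.

Let $L_\bI$ be the $G$-module generated by $e_\bI$. The module $H_{\bI\bJ}$
is generated by the $G$-morphism $\varphi_{\bI\bJ}$ which sends $e_\bI$ to
$e_\bJ$ and kills the orthogonal complement of $L_\bI$. When $\bI=\bJ=(I)$,
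this is the orthogonal projection on the module generated by $e_I$, and we
write it $\varphi_I$.

\begin{lemma}\label{common}
Let $\bI$ and $\bJ$ be admissible sequences of the same weight which have a
common term $I$. Unless $\bI=\bJ=(I)$, the forms in $H_{\bI\bJ}$ are
reducible.
\end{lemma}

\begin{proof}
Remove one copy of $I$ from each sequence. We get admissible sequences
$\bI'$ and $\bJ'$ of the same weight, not both empty. Let $k$ be the shape
of $\bI$. After a permutation of the factors, the product
$\varphi_I\otimes\varphi_{\bI'\bJ'}$ is a reducible form $\psi$ which sends
$e_\bI$ to $e_\bJ$ and kills the orthogonal complement of
\[
 M=L_{(I)}\otimes L_{\bI'}\subset E_k .
\]
Let $\pi_k$ be the orthogonal projection on $N_k$. It is the product of
$\pi$ with a central idempotent of the group algebra of $\frS_p$, so
$\psi\pi_k$ is again reducible, by \ref{reduction}. By \eqref{top}, $\pi_k$
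acts on $E_k$ as the spectral projection of $C$ for the value
$c_k=c(\lambda_\bI)$. It therefore maps $M$ onto its Cartan component
$L_\bI$. Being self-adjoint, it also preserves the orthogonal complement of
$M$. Hence $\psi\pi_k=\varphi_{\bI\bJ}$.
\end{proof}

\section{Sequences with the same weight}

\subsection{}\label{weights}
We abbreviate
$a\omega_1+b\omega_3+c\omega_4+d\omega_5+e\omega_6+f\omega_2$ as $abc|def$,
and call $abc$ the \emph{head} and $def$ the \emph{tail} of this weight.
With $\m=-1$, the elements of $\Pi$ are
\[
\begin{array}{llll}
\nu_1=100|000&\nu_2=\m10|000&\nu_3=0\m1|000&\nu_4=00\m|101\\
\nu_5=000|10\m&\nu_6=000|\m11&\nu_7=001|\m1\m&\nu_8=000|0\m1\\
\nu_9=01\m|010&\nu_{10}=001|0\m\m&\nu_{11}=1\m0|010&\nu_{12}=01\m|1\m0\\
\nu_{13}=\m00|010&\nu_{14}=1\m0|1\m0&\nu_{15}=010|\m00&\nu_{16}=\m00|1\m0\\
\nu_{17}=1\m1|\m00&\nu_{18}=\m01|\m00&\nu_{19}=10\m|001&\nu_{20}=\m1\m|001\\
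\nu_{21}=100|00\m&\nu_{22}=0\m0|001&\nu_{23}=\m10|00\m&\nu_{24}=0\m1|00\m\\
\nu_{25}=00\m|100&\nu_{26}=000|\m10&\nu_{27}=000|0\m0.&
\end{array}
\]
The order on $\Pi$ is read from this list: $\nu$ covers $\nu-\alpha_i$
exactly when its coefficient on $\omega_i$ is $1$. Let $[i,j,\dots]$ be the
smallest upper set containing $\nu_i,\nu_j,\dots$.

Call an upper set \emph{isotropic} if it contains no opposite pair. The
weights $\nu_5$ and $\nu_6$ are opposite. An upper set which does not
contain both of them lies in $[5]$ or in $[8]$, and these two sets are
isotropic.

The \emph{depth} of a non isotropic upper set $I$ is the largest
$s\in\{0,\dots,4\}$ such that no element of $I$ is opposite to one of
$\nu_1,\dots,\nu_s$. For $s=1,2,3,4$, the weights opposite to none of
$\nu_1,\dots,\nu_s$ form the sets
\[
 [21],\qquad [15],\qquad [10],\qquad [5,8].
\]
Indeed, pair $\nu$ with $\nu_1+\dots+\nu_s$, which is $\omega_1$,
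$\omega_3$, $\omega_4$ or $\omega_2+\omega_5$. The condition on $\nu$
becomes that $\omega_1-\nu$ involves at most once $\alpha_1$, respectively
$\alpha_3$, $\alpha_4$, or $\alpha_2$ and $\alpha_5$ counted together.

\subsection{}\label{list}
Here are the non empty upper sets. Each is given with its size as a
subscript, and is followed by its weight.

\begin{flushleft}
\emph{Isotropic.}
\up{1}{1}{100|000};\ \up{2}{2}{010|000};\ \up{3}{3}{001|000};\
\up{4}{4}{000|101};\ \up{5}{5}{000|200};\ \up{6}{5}{000|012};\
\up{8}{6}{000|003}.

\smallskip
\emph{Depth $4$.}
\up{5,6}{6}{000|111};\ \up{5,8}{7}{000|102}.

\smallskip
\emph{Depth $3$.}
\up{7}{7}{001|020};\ \up{7,8}{8}{001|011};\ \up{10}{9}{002|000}.

\smallskip
\emph{Depth $2$.}
\up{9}{8}{010|030};\ \up{8,9}{9}{010|021};\ \up{9,10}{10}{011|010};\
\up{12}{11}{020|100};\ \up{15}{12}{030|000}.

\smallskip
\emph{Depth $1$.}
\up{11}{9}{100|040};\ \up{8,11}{10}{100|031};\ \up{10,11}{11}{101|020};\
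\up{11,12}{12}{110|110};\ \up{14}{13}{200|200};\ \up{11,15}{13}{120|010};\
\up{14,15}{14}{210|100};\ \up{17}{15}{301|000};\ \up{19}{16}{400|001};\
\up{21}{17}{500|000}.

\smallskip
\emph{Depth $0$.}
\up{13}{10}{000|050};\ \up{8,13}{11}{000|041};\ \up{10,13}{12}{001|030};\
\up{12,13}{13}{010|120};\ \up{13,14}{14}{100|210};\
\up{13,15}{14}{020|020};\ \up{16}{15}{000|300};\
\up{13,14,15}{15}{110|110};\ \up{15,16}{16}{010|200};\
\up{13,17}{16}{201|010};\ \up{16,17}{17}{101|100};\
\up{13,19}{17}{300|011};\ \up{18}{18}{002|000};\ \up{16,19}{18}{200|101};\
\up{13,21}{18}{400|010};\ \up{18,19}{19}{101|001};\
\up{16,21}{19}{300|100};\ \up{20}{20}{010|002};\ \up{18,21}{20}{201|000};\
\up{22}{21}{000|003};\ \up{20,21}{21}{110|001};\ \up{21,22}{22}{100|002};\
\up{23}{22}{020|000};\ \up{22,23}{23}{010|001};\ \up{24}{24}{001|000};\
\up{25}{25}{000|100};\ \up{26}{26}{000|010};\ \up{27}{27}{000|000}.
\end{flushleft}

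Apart from the depths, this is the known decomposition of the exterior
algebra of $V$; see \cite{Ko61,SZ}. The list can be checked in two ways.
With the empty set it has $56=|W(E_7)|/|W(E_6)|$ entries, as required by
\cite{Ko61}. Duality exchanges the sizes $p$ and $27-p$, and the weights
$abc|def$ and $edc|baf$.

\subsection{}\label{sequences}
All the terms of an admissible sequence after the first are isotropic. There
are thus two kinds of admissible sequences.

(i) \emph{Isotropic sequences}, all of whose terms are isotropic. Such a
sequence consists of any number of copies of $[1],[2],[3],[4]$, together
with either copies of $[5]$, or copies of $[6]$ and $[8]$. The head of its
weight is arbitrary. Its tail is a combination, with non negative integer
coefficients, of $101$ and $200$, or of $101$, $012$ and $003$. Hence a
dominant weight $abc|def$ is the weight of an isotropic sequence if and only
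if
\begin{equation}\label{tail}
 \big(e=0\ \text{ and }\ d-f\in2\mathbb Z_{\ge0}\big)\qquad\text{or}\qquad
 f-d-2e\in3\mathbb Z_{\ge0}.
\end{equation}
The sequence is then unique.

(ii) Sequences whose first term $I$ is not isotropic. As $I$ contains
$\nu_5$ and $\nu_6$, it cannot be followed by $[5]$, $[6]$ or $[8]$. If its
depth is $s$, it can be followed by any number of copies of
$[1],\dots,[s]$, and by nothing else. For $s\le3$, the weights so obtained
are those deduced from $\lambda_I$ by increasing the first $s$ coordinates
of the head. For $s=4$, one can also add multiples of $101$ to the tail.

\begin{prop}\label{sixteen}
Let $\bI$ and $\bJ$ be admissible sequences of the same weight, not both
empty and without a common term. Assume $|\bI|\ge|\bJ|$. Then $(\bI;\bJ)$ is
one of the sixteen pairs
\[
\begin{array}{lll}
([10];\,[3],[3])&([15];\,[2],[2],[2])&([14];\,[5],[1],[1])\\
([17];\,[3],[1],[1],[1])&([15,16];\,[5],[2])&([21];\,[1],[1],[1],[1],[1])\\
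([18];\,[3],[3])&([16,19];\,[4],[1],[1])&([18,21];\,[3],[1],[1])\\
([22];\,[8])&([23];\,[2],[2])&([24];\,[3])\\
([27];\,\emptyset)&&\\[3pt]
([10,11];\,[7],[1])&([13,14,15];\,[11,12])&([18];\,[10]).
\end{array}
\]
In particular $\bI$ has a single term, and $|\bI|>|\bJ|$.
\end{prop}

\begin{proof}
By the uniqueness in \ref{sequences}(i), the two sequences are not both
isotropic.

Suppose that one is isotropic, and that the other begins with a non
isotropic set $I$. The tails obtained from a set of depth $4$ have
$(f-d,e)=(0,1)$ or $(1,0)$, and violate \eqref{tail}. So $I$ has depth at
most $3$, and $\lambda_I$ itself satisfies \eqref{tail}. Let $\bJ_0$ be the
isotropic sequence of weight $\lambda_I$. By uniqueness, our isotropic
sequence is the union of $\bJ_0$ with the terms which follow $I$. As there
is no common term, no term follows $I$. In \ref{list}, thirteen non
isotropic sets satisfy \eqref{tail}: nine with tail $000$, two with tail
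$200$, one with tail $101$ and one with tail $003$. They give the first
thirteen pairs.

Suppose now that both sequences begin with non isotropic sets, necessarily
distinct. The tails obtained from the two sets of depth $4$ differ from each
other. They have $d,f>0$, and the only such tail in depth at most $3$ is
$101$, which is not among them. So both sets have depth at most $3$, and
they have the same tail. The tails which occur more than once are listed
below with the corresponding heads. A superscript records the depth when it
is not $0$.
\[
\begin{array}{c|l}
000&002^3,\ 030^2,\ 301^1,\ 500^1,\ 002,\ 201,\ 020,\ 001,\ 000\\
001&400^1,\ 101,\ 110,\ 010\\
002&010,\ 100\\
010&011^2,\ 120^1,\ 201,\ 400,\ 000\\
011&001^3,\ 300\\
020&001^3,\ 101^1,\ 020\\
030&010^2,\ 001\\
100&020^2,\ 210^1,\ 101,\ 300,\ 000\\
110&110^1,\ 110\\
200&200^1,\ 010
\end{array}
\]
We look for two heads in one row which can be made equal by the increases
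allowed in \ref{sequences}(ii). The only ones are $101^1$ and $001^3$ for
the tail $020$, then $110$ and $110^1$ for the tail $110$, and $002$ and
$002^3$ for the tail $000$. In the absence of common terms, they give the
last three pairs.
\end{proof}

\begin{rem}\label{once}
Removing common terms, one sees from \ref{sixteen} that an admissible
sequence is determined by its size and its weight. If $\bJ$ has shape $l$,
every copy of $L(\lambda_\bJ)$ in $E_l$ lies in the eigenspace \eqref{top}.
By \ref{decomposition}, there is exactly one such copy. This justifies the
definition \eqref{basic}.

The sixteen pairs of \ref{sixteen} give the entries of \eqref{table} with
$p>q$, and the corresponding basic forms are $\varphi_{\bI\bJ}$ and
$\varphi_{\bJ\bI}$. The three other basic forms are $h=\varphi_{[1]}$,
$\varphi_{[5]}$ and $\varphi_{[8,9]}$.
\end{rem}

\subsection{}\label{alternating}
It remains to deal with the $\varphi_I$. Those with $|I|=p$ form a basis of
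\[
 A_p=\End_G(\ext^pV)=(\ext^pV^*\otimes\ext^pV)^G .
\]
By \ref{list}, the dimension of $A_p$ is $1$ for $0\le p\le4$, $2$ for
$5\le p\le 8$, and $3$ for $9\le p\le18$. By \ref{lefschetz}, we have
$A_p=h\wedge A_{p-1}$ for all $p>0$ except $p=5$ and $p=9$, where
$h\wedge A_{p-1}$ has codimension one.

\begin{lemma}\label{59}
One has $\varphi_{[5]}\notin h\wedge A_4$ and
$\varphi_{[8,9]}\notin h\wedge A_8$.
\end{lemma}

\begin{proof}
The line $h\wedge A_4$ is spanned by the identity of $\ext^5V$, while
$\varphi_{[5]}$ is the projection on a proper summand.

Let $J$ and $I$ be upper sets of sizes $8$ and $9$. Up to a non zero factor,
the coefficient of $\varphi_I$ in $h\wedge\varphi_J$ is
$\|(\varphi_J\otimes\id)e_I\|^2$. It is non zero if $I=J\cup\{\nu\}$, since
$e_I$ is then not orthogonal to $e_J\otimes e_\nu$. It is zero unless
$L(\lambda_I)$ occurs in $L(\lambda_J)\otimes V$, which requires
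$\lambda_I-\lambda_J\in\Pi$.

The upper sets of size $8$ are $[9]\subset[11]$ and $[7,8]\subset[10]$.
Neither $\lambda_{[10]}-\lambda_{[9]}$ nor $\lambda_{[11]}-\lambda_{[7,8]}$
is in $\Pi$. The coefficients of $\varphi_{[11]}$ and $\varphi_{[10]}$ in
$h\wedge(a\varphi_{[9]}+b\varphi_{[7,8]})$ are hence non zero multiples of
$a$ and of $b$. They both vanish only if $a=b=0$.
\end{proof}

\subsection{Proof of \ref{main}}
By \ref{reduction}, \eqref{sumH}, \ref{common} and \ref{sixteen}, the
modules $Q(p,q)$ are generated by the $32$ basic forms with $p\neq q$ and by
the spaces $A_p$. For $p>1$, the elements of $h\wedge A_{p-1}$ are
reducible. By \ref{alternating} and \ref{59}, the basic forms therefore
generate all the $Q(p,q)$.

Each basic form generates an irreducible submodule of $H(p,q)$. The only
types shared by two basic forms are $(18,6)$ and $(6,18)$, and there the two
modules are not isomorphic. So it remains to show that no basic form lies in
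$H'$.

Let $(p,q)$ be the type of a basic form. By what was just proved and
induction on the degree, $H'(p,q)$ is generated by the elements
$\pi(f_1\otimes\dots\otimes f_t)\pi$, with $t\ge2$ and the $f_i$ basic. We
claim that one of the $f_i$ is $h$. Suppose not. Apart from $h$ and
$\varphi_{[5]}$, which has degree $10$, the basic forms have degree at least
$15$. Those of degree less than $18$ have type $(9,6)$ or $(6,9)$. As
$p+q\le27$, the type $(p,q)$ would be $(10,10)$, $(14,11)$ or $(11,14)$. No
basic form has such a type, and the claim follows. Thus
\begin{equation}\label{byh}
 H'(p,q)\text{ is generated by }\pi\big(H(p-1,q-1)\otimes h\big)\pi ,
\end{equation}
and it is zero if $pq=0$ or $p=q=1$.

Let $p=q$ be $5$ or $9$. Antisymmetrizing \eqref{byh} in the vectors and in
the covectors, we find $A_p\cap H'(p,p)\subset h\wedge A_{p-1}$. We conclude
by \ref{59}.

Let $p>q>0$. The basic form generates a module $S_{(p)}\otimes S_l$. Suppose
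that this module occurs in $H'(p,q)$. By \eqref{byh} and the branching rule,
$H(p-1,q-1)$ contains $S_{(p-1)}\otimes S_{l'}$ for a diagram $l'$ contained
in $l$. This constituent belongs to a pair $(\bI',\bJ')$ in which $\bI'$ has
a single term, of size $p-1>|\bJ'|$. There is no common term, so it is one
of the pairs of \ref{sixteen}. In \eqref{table}, types differing by $(1,1)$
occur only as follows.
\[
\begin{array}{cl|cl}
(p-1,q-1)&l'&(p,q)&l\\ \hline
(12,6)&(2,2,2)&(13,7)&(5,1,1)\\
(15,6)&(3,1,1,1)&(16,7)&(5,2)\\
(17,5)&(1,1,1,1,1)&(18,6)&(3,3)\text{ or }(4,1,1)\\
(20,5)&(3,1,1)&(21,6)&(6)
\end{array}
\]
In no case is $l'$ contained in $l$. The case $p<q$ follows by taking
adjoints. This completes the proof of \ref{main}, and hence of \ref{fft}.
\qed

\section{A finite set of generators}

\subsection{}\label{facts}
There are infinitely many monomials in given variables. To discard the long
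ones we use two classical facts.

The first is the adjoint identity of the Albert algebra \cite{McC}. The
trilinear form $\langle x\times y,z\rangle$ is symmetric, and
$(x\times x)\times(x\times x)$ is a constant multiple of
$\langle x\times x,x\rangle x$. The same holds with $V$ and $V^*$ exchanged.
Polarize this identity to one in $x,y,z,w$, pair it with $\xi$, and view the
result as a linear form in $w$. For some constant $\gamma$, this gives
\begin{multline}\label{adjoint}
 x\times(\xi\times(y\times z))+y\times(\xi\times(x\times z))
 +z\times(\xi\times(x\times y))\\
 =\gamma\big(\langle x\times y,z\rangle\xi+\langle\xi,x\rangle\,y\times z
 +\langle\xi,y\rangle\,x\times z+\langle\xi,z\rangle\,x\times y\big).
\end{multline}

The second is a theorem of Razmyslov \cite{Raz}; see also \cite{Pro}. In
characteristic zero, a product of $d^2$ matrices of size $d$ is identically
a linear combination of shorter products of the same matrices, the empty
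product included. The coefficients are polynomials without constant term in
traces of products of these matrices.

\begin{prop}\label{finite}
In Theorem \ref{fft}, the monomials of degree less than $54^2$ suffice.
\end{prop}

\begin{proof}
Let $R_+$ be the ideal of $R_{m,n}$ spanned by the homogeneous invariants of
positive degree, and let $\mathcal M$ be the $R_{m,n}$-module spanned by the
monomials. The Freudenthal products pass to
$\overline{\mathcal M}=\mathcal M/R_+\mathcal M$. There, \eqref{adjoint}
gives
\[
 M_{\xi\times(x\times y)}=-M_xM_\xi M_y-M_yM_\xi M_x
\]
for all monomials $x,y,\xi$, and likewise with $V$ and $V^*$ exchanged.
Every monomial of degree at least $3$ has the form $a\times(b\times c)$. By
induction on the degree, multiplication by a monomial is thus a homogeneous
polynomial in multiplications by monomials of degree at most $2$.

In $\overline{\mathcal M}$, a monomial of degree $D$ is consequently a
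linear combination of elements $M_{w_1}\cdots M_{w_r}v$ of degree $D$, where
$v$ is a variable and each $w_i$ has degree at most $2$. If
$D\ge54^2=4\cdot27^2$, then $r\ge2\cdot27^2$. Grouped in consecutive pairs,
the $M_{w_i}$ provide a product of $27^2$ endomorphisms of $V$, or of $V^*$.
The traces of products of these endomorphisms lie in $R_+$. By Razmyslov's
theorem, the monomial is zero in $\overline{\mathcal M}$.

The basic forms are multilinear. A generator in \ref{fft} which involves a
monomial of degree at least $54^2$ therefore lies in $R_+^2$, and can be
omitted.
\end{proof}

\subsection{}
We have made no attempt to optimize the bound in \ref{finite}. The list of
basic forms is minimal, but their values on monomials are far from
independent, and we do not determine a minimal set of generators of each
individual algebra $R_{m,n}$.

\begin{thebibliography}{99}

\bibitem{Bl} B.~Blind, \emph{Alg\`ebres de Jordan et th\'eorie des
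invariants}, arXiv:0906.5525.

\bibitem{EI} A.~Elduque and A.~V.~Iltyakov, \emph{On polynomial invariants
of exceptional simple algebraic groups}, Canad. J. Math. \textbf{51} (1999),
506--522.

\bibitem{Il96} A.~V.~Iltyakov, \emph{On rational invariants of the group
$E_6$}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3637--3640.

\bibitem{Il98} A.~V.~Iltyakov, \emph{Laplace operator and polynomial
invariants}, J. Algebra \textbf{207} (1998), 256--271.

\bibitem{Ko61} B.~Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{Ko65} B.~Kostant, \emph{Eigenvalues of a Laplacian and commutative
Lie subalgebras}, Topology \textbf{3} (1965), suppl.~2, 147--159.

\bibitem{McC} K.~McCrimmon, \emph{A taste of Jordan algebras}, Springer,
2004.

\bibitem{Pou} P.~Pouliot, \emph{Spectroscopy of gauge theories based on
exceptional Lie groups}, arXiv:hep-th/0107151.

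\bibitem{Pro} C.~Procesi, \emph{The invariant theory of $n\times n$
matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem{Raz} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix
algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser.
Mat. \textbf{38} (1974), 723--756.

\bibitem{SW} S.~V Sam and J.~Weyman, \emph{Littlewood complexes and
analogues of determinantal varieties}, arXiv:1303.0546.

\bibitem{Sch78} G.~W.~Schwarz, \emph{Representations of simple Lie groups
with regular rings of invariants}, Invent. Math. \textbf{49} (1978),
167--191.

\bibitem{Sch88} G.~W.~Schwarz, \emph{Invariant theory of $G_2$ and
$\mathrm{Spin}_7$}, Comment. Math. Helv. \textbf{63} (1988), 624--663.

\bibitem{SZ} A.~M.~Semenov and A.~N.~Zubkov, \emph{Exterior powers of the
standard $E_6$-module: an elementary approach}, Algebra Colloq. \textbf{24}
(2017).

\bibitem{Weyl} H.~Weyl, \emph{The classical groups. Their invariants and
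representations}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
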